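\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ve}{\vec{e}}
\newcommand{\aS}{\widetilde{S}_k}
\DeclareMathOperator{\Pic}{Pic}
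\DeclareMathOperator{\tg}{tg}

\title{Splitting loci of negative expected dimension via the Betti map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of degree $k$, genus $g$ covers of $\PP^1$ with a line bundle of splitting type $\ve$ has expected relative dimension $g-u(\ve)$ over Hurwitz space. Pflueger asked when it has a component of this dimension if $g<u(\ve)$. We answer the question asymptotically. For large $k$ and $g$, such a component exists whenever $u(\ve)\le(3-\varepsilon)g$ and a second invariant $c(\ve)$ is at most $(1-\varepsilon)g$. The constants $3$ and $1$ are optimal. The proof glues twice-marked curves of large fixed genus, which are found as torsion points in a power of the universal Jacobian using Gao's theorems on the Betti map.
\end{abstract}

\maketitle

\section{Introduction}

Hurwitz--Brill--Noether theory studies the line bundles on a genus $g$ curve $C$ with a degree $k$ map $f:C\to\PP^1$. The basic invariant of a line bundle $L$ is its \emph{splitting type} $\ve=(e_1\le\dots\le e_k)$, defined by $f_*L\cong\bigoplus\cO(e_i)$. Having this splitting type is expected to impose
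$$u(\ve)=\sum_{i,j}\max\{0,e_i-e_j-1\}$$
conditions. On a general cover the expectation is correct: these line bundles form a locus of dimension $g-u(\ve)$, which is empty exactly when this number is negative \cite{Lar,CPJ1,CPJ2}.

We are concerned with the splitting types that a general cover does not carry. Let $\cH_{k,g}$ be the Hurwitz space of covers up to automorphisms of $\PP^1$, and let $\cW^{\ve}_g\to\cH_{k,g}$ parameterize covers with a line bundle of splitting type exactly $\ve$. A component of $\cW^{\ve}_g$ is \emph{dimensionally proper} if it has dimension $\dim\cH_{k,g}+g-u(\ve)$ and generic fiber dimension $\max\{0,g-u(\ve)\}$. Pflueger \cite[Question A.4]{Pfl23} asked for which $g$ and $\ve$ there is such a component. The answer involves a second invariant,
$$c(\ve)=\max\Big\{\sum_j\max\{0,e_k-e_j-1\},\ \sum_j\max\{0,e_j-e_1-1\}\Big\}.$$

\begin{mainthm}\label{thm:A}
For every $\varepsilon>0$ there is an $N$ with the following property. If $k,g\ge N$ and
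$$u(\ve)\le(3-\varepsilon)g,\qquad c(\ve)\le(1-\varepsilon)g,$$
then $\cW^{\ve}_g$ has a dimensionally proper component, whose general cover is simply branched. Conversely, for any $k,g\ge2$, a dimensionally proper component can exist only if
$$u(\ve)\le 3g+2k-5,\qquad c(\ve)\le g.$$
\end{mainthm}

We deduce this from a theorem on covers with two points of total ramification. Let $\aS$ be the affine symmetric group. It consists of the bijections $w:\ZZ\to\ZZ$ with $w(n+k)=w(n)+k$ and $\sum_{n=1}^k(w(n)-n)=0$. An \emph{inversion} is a pair $i<j$ with $w(i)>w(j)$. Put
$$c_i^+(w)=\#\{j>i:w(j)<w(i)\},\qquad c_i^-(w)=\#\{j<i:w(j)>w(i)\},$$
and let $c(w)$ be the largest of these numbers. The length of $w$ is $\ell(w)=\sum_{i=1}^kc_i^+(w)$.

Let $p\ne q$ be points of $C$ with $kp\sim kq$. A line bundle $L$ of degree $g$ has \emph{type $w$} if
\begin{equation}\label{eq:type}
h^0(L(ap-bq))=\#\{n\ge b:w(n)\le a\}\quad\text{for all }a,b\in\ZZ.
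\end{equation}
In the language of \cite{Pfl26}, $w$ is the transmission permutation of $L$. Let $\cW^w_g$ be the moduli space of all such $(C,p,q,L)$. Its expected dimension is $3g-1-\ell(w)$.

\begin{mainthm}\label{thm:B}
For every $\varepsilon>0$ there is an $N$ with the following property. If $k,g\ge N$ and $w\in\aS$ satisfies
$$g\le\ell(w)\le(3-\varepsilon)g,\qquad c(w)\le(1-\varepsilon)g,$$
then $\cW^w_g$ has a component of dimension $3g-1-\ell(w)$ that is generically finite over its image in $\cM_{g,2}$. Conversely, such a component can exist only if $\ell(w)\le3g-1$ and $c(w)\le g$.
\end{mainthm}

We work over $\CC$. Local statements about moduli spaces refer to Kuranishi families. We often write the group law of $\Pic(C)$ additively.

\subsection{Some remarks on the main theorems}

The bound $N$ does not depend on $\ve$ or $w$, and no relation between $k$ and $g$ is assumed. The necessary and sufficient conditions in Theorem \ref{thm:B} agree to first order as $k,g\to\infty$. Those in Theorem \ref{thm:A} agree to first order if, in addition, $k=o(g)$.

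Either invariant can be the deciding one. Let $k\ge8$, and suppose that $a\le4$ of the entries of $\ve$ equal $m$ and the rest are zero. Then $c(\ve)=(k-a)(m-1)$ and $u(\ve)=a\,c(\ve)$. For large $k$ and $m$, dimensionally proper components first appear in genus about $km$ if $a\le3$, and in genus about $\frac43km$ if $a=4$. A general cover needs genus about $akm$.

The results are asymptotic. The proof gives no explicit value of $N$, so it says nothing about a given small $k$. It also gives no information about components other than those it constructs.

\subsection{Background}

For linear series over $\cM_g$, Pflueger \cite{Pfl23} constructed components of the expected dimension for $\rho\ge-C_rg+O(g^{5/6})$, where $C_r\to3$ as the rank $r$ grows. He combined a subadditivity theorem with Pareschi's results on space curves. In the appendix of that paper he posed the Hurwitz space problem and proposed that a subadditivity theorem should hold there too. He also observed that elliptic chains are unlikely to help: with $k$-torsion on every component, they already behave like general covers. We follow his outline, and supply the curves that replace the elliptic ones.

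The closest earlier result is due to Bud and Haburcak \cite{BH}. They work with covers having one point of total ramification. Under a mild hypothesis on $\ve$, they construct components of the expected dimension when the expected codimension in Hurwitz space is at most $k-3$. Their theorem is explicit and applies to small $k$. Theorem \ref{thm:A} reaches codimension $(2-\varepsilon)g$, in a space of dimension $2g+2k-5$.

The use of transmission permutations in this subject, and the fact that they multiply when curves are glued, are due to Pflueger \cite{Pfl26}. For the finer geometry of splitting loci and transmission loci on general covers, see \cite{LLV} and \cite{Agg}.

\subsection{Good points and threshold genera}

\begin{defn}\label{def:good}
A point $(C,p,q,L)$ of $\cW^w_g$ is \emph{good} if
\begin{enumerate}
\item $\cW^w_g$ has local dimension $3g-1-\ell(w)$ there;
\item $L$ is isolated among the line bundles of type $w$ on $(C,p,q)$; and
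\item a function with divisor $kq-kp$ has $2g$ distinct branch points in $\CC^*$.
\end{enumerate}
For $w\ne\mathrm{id}$, the \emph{threshold genus} $\tg(w)$ is the least $g_0\ge1$ such that $\cW^w_g$ has a good point for all $g$ with $g_0\le g\le\ell(w)$. We set $\tg(\mathrm{id})=0$.
\end{defn}

Condition (3) says that the cover is simply branched away from $0$ and $\infty$. Write
$$\mu(w)=\max\{\tfrac13\ell(w),\,c(w)\}.$$
Both main theorems will follow from the estimate
\begin{equation}\label{eq:main}
\mu(w)\le\tg(w)\le(1+\varepsilon)\mu(w)+N(\varepsilon)\qquad\text{for all }k\ge N(\varepsilon)\text{ and }w\in\aS.
\end{equation}

\subsection{Subadditivity and bricks of high genus}

After some preliminaries in Section \ref{sec:type}, we prove in Section \ref{sec:subadd} that $\tg(w_1w_2)\le\tg(w_1)+\tg(w_2)$ when the lengths add. The problem is then to find ``bricks,'' permutations whose length is nearly three times their threshold genus.

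Section \ref{sec:bricks} constructs them. Fix a genus $\gamma$ and put $\xi=p-q$. A product of distant simple reflections, at positions $x_1,\dots,x_s$, asks that each class $L+x_i\xi-p$ lie on the theta divisor. We reverse the problem. We start with $s$ points of the theta divisor, and ask that their differences be the prescribed multiples of a $k$-torsion class $\xi$. This is a question about torsion points on one variety, which depends on neither $k$ nor the $x_i$. If $s\le3\gamma-2$, its Betti map is generically a submersion. Equidistribution then provides the torsion points, as long as the $x_i$ satisfy no small linear relation modulo $k$.

Section \ref{sec:proofB} shows that every affine permutation can be assembled from bricks with little waste. Section \ref{sec:proofA} passes from permutations to splitting types.

\subsection{Some further questions}

\begin{qu}
For a fixed $k$, what is the asymptotic range of $\ve/g$ in which dimensionally proper components exist? What is the range when $k$ is proportional to $g$?
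\end{qu}

\begin{qu}
Does Theorem \ref{thm:A} have an analog for $c(\ve)=g$? This case includes $L=\cO_C$, and so concerns the scrollar invariants of covers.
\end{qu}

\section{Line bundles of prescribed type}\label{sec:type}

We refer to \cite[\S8.3]{BB} for $\aS$. It is generated by the \emph{simple reflections}, each of which exchanges two consecutive integers and all their translates by $k\ZZ$. The least number of these with product $w$ is $\ell(w)$. For all $a,b$,
\begin{equation}\label{eq:RR}
\#\{n\ge b:w(n)\le a\}-\#\{n<b:w(n)>a\}=a-b+1,
\end{equation}
because this holds for the identity and is preserved by simple reflections. Throughout this section $kp\sim kq$ and $\deg L=g$.

\subsection{Recognizing the type}

\begin{lemma}\label{lem:sections}
The bundle $L$ has type $w$ if and only if, for each $n$ modulo $k$, the bundle $L(w(n)p-nq)$ has a section $s_n$ vanishing at neither $p$ nor $q$. In that case the $s_n$ with $n\ge b$ and $w(n)\le a$ form a basis of $H^0(L(ap-bq))$.
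\end{lemma}

\begin{proof}
If $L$ has type $w$, then \eqref{eq:type} shows that neither $p$ nor $q$ is a base point of $L(w(n)p-nq)$.

Conversely, regard the $s_n$, for all $n\in\ZZ$, as rational sections of $L$. They have distinct orders at $q$ and distinct orders at $p$. So they are independent, and a combination of them lies in $H^0(L(ap-bq))$ only if each of its terms does. For $a\gg0\gg b$, exactly $a-b+1=h^0(L(ap-bq))$ of them lie in this space, by \eqref{eq:RR}. Hence they span all sections of $L$ over $C\setminus\{p,q\}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $\cW^w_g$ is nonempty, then $c(w)\le g$.
\end{lemma}

\begin{proof}
Use \eqref{eq:type}, \eqref{eq:RR} and Riemann--Roch. The bundle $L(w(n)p-nq)$ is effective and has $h^1=c_n^-$. The bundle $L((w(n)-1)p-(n+1)q)$ is special and has $h^0=c_n^+$. So both numbers are at most $g$.
\end{proof}

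\subsection{Jumps}

\begin{defn}
Let $x\in\ZZ$, $1\le n<k$ and $\sigma=\pm1$. The \emph{jump} with \emph{position} $x$, \emph{length} $n$ and \emph{sign} $\sigma$ is the element of $\aS$ with
$$x\mapsto x+\sigma n,\qquad x+\sigma j\mapsto x+\sigma(j-1)\quad(1\le j\le n)$$
that fixes all other residue classes. Its \emph{blocks} are the interval with ends $x$ and $x+\sigma n$, and the translates of this interval by $k\ZZ$.
\end{defn}

Let $v$ be a product of jumps $(x_i,n_i,\sigma_i)$ with disjoint blocks, so that $\ell(v)=\sum n_i$. Call $z\in\ZZ$ \emph{interior} if $z-1$ and $z$ lie in the same block. Let $D_i$ be effective divisors of degree $g-n_i$ such that
\begin{equation}\label{eq:general}
p,q\notin D_i,\qquad\text{and}\qquad D_i+ap+(n_i-a)q\ \text{ is nonspecial for }0\le a\le n_i.
\end{equation}
In particular $h^0(D_i)=1$. Put $\xi=p-q$, and define classes of degree $g$ by
\begin{equation}\label{eq:Ai}
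A_i=\begin{cases}D_i+n_ip&\text{if }\sigma_i=-1,\\ K_C-D_i-(n_i-1)p+q&\text{if }\sigma_i=+1.\end{cases}
\end{equation}
The following effective classes of degree $g-1$ will be called \emph{forced}:
$$D_i+ap+bq\ \ (\sigma_i=-1),\qquad K_C-D_i-ap-bq\ \ (\sigma_i=+1),\qquad a,b\ge0,\ a+b=n_i-1.$$
Write $\cN_z=L+z\xi-p$. If $L+x_i\xi=A_i$ for all $i$, then the forced classes are exactly the $\cN_z$ with $z$ interior.

\begin{lemma}\label{lem:jumps}
Assume \eqref{eq:general}. Suppose that $L+x_i\xi=A_i$ for all $i$, and that $\cN_z$ is effective only for interior $z$. Then $L$ has type $v$.
\end{lemma}

\begin{proof}
We check the criterion of Lemma \ref{lem:sections} for the bundle $L(v(z)p-zq)$.

If $z$ lies in no block, this bundle has degree $g$. Subtracting $p$ or $q$ gives $\cN_z$ or $\cN_{z+1}$, and neither is effective.

Consider a jump $(x,n,-1)$ with divisor $D$. For $z=x$ the bundle is $D$, which avoids $p$ and $q$. For $z=x-j$ with $1\le j\le n$, it is $D+(n+1-j)p+jq$. Subtracting $p$ or $q$ leaves a nonspecial class, so neither is a base point.

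Consider a jump $(x,n,+1)$. For $z=x$ the bundle is $K_C-D+p+q$. It has $n+1$ sections, and only $n$ remain after subtracting $p$ or $q$. For $z=x+j$ with $1\le j\le n$, it is $K_C-D-(n-j)p-(j-1)q$. This is effective, and by \eqref{eq:general} it is not effective after subtracting $p$ or $q$.
\end{proof}

\begin{cor}\label{cor:elliptic}
If $v$ is a simple reflection, then $\cW^v_1$ has a good point.
\end{cor}

\begin{proof}
Write $v$ as a jump $(x,1,-1)$. In genus $1$, a bundle of type $v$ must be $p-x\xi$. If $\xi$ has order exactly $k$, this bundle has type $v$ by Lemma \ref{lem:jumps}. These points form a curve. Only finitely many of them give a cover with three branch points, and all the others are good.
\end{proof}

\section{The subadditivity theorem}\label{sec:subadd}

\begin{thm}\label{thm:subadd}
We have $\tg(w)\le\ell(w)$. If $\ell(w_1w_2)=\ell(w_1)+\ell(w_2)$, then
$$\tg(w_1w_2)\le\tg(w_1)+\tg(w_2).$$
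\end{thm}

This follows from the next result, a variant of the regeneration theorems in \cite{EH,LLV,Pfl26}. We include a proof because we need to control the exact type on special curves.

\begin{thm}\label{thm:regen}
Let $w=w_1w_2$ with $\ell(w)=\ell(w_1)+\ell(w_2)$. If $\cW^{w_1}_{g_1}$ and $\cW^{w_2}_{g_2}$ have good points, then so does $\cW^w_g$, where $g=g_1+g_2$.
\end{thm}

\subsection{Regeneration}

\begin{proof}[Proof of Theorem \ref{thm:regen}]
Let $(C_i,p_i,q_i,L_i)$ be the good points, with sections $s_n^i$ as in Lemma \ref{lem:sections}. Glue $q_1$ to $p_2$ to obtain a curve $X$, marked at $p=p_1$ and $q=q_2$. In the Kuranishi family of $(X,p,q)$, let $t=0$ be the equation of the nodal locus. The preimage of this locus in the universal curve is a sum $Y_1+Y_2$ of Cartier divisors, with $C_i\subset Y_i$ and $\cO(Y_1+Y_2)\cong\cO$.

Let $\cP$ be a small neighborhood of $o=(X,L_1,L_2)$ in the relative Picard space. It is smooth of dimension $4g-1$. We shrink it as needed, and give all subspaces their reduced structure. Let $\cL$ be a universal bundle. For $n\in\ZZ$ write $m=w_2(n)$ and put
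$$\cL_n=\cL(w(n)p-nq+mY_1).$$
On $C_1$ and $C_2$ this restricts to $L_1(w_1(m)p_1-mq_1)$ and $L_2(mp_2-nq_2)$. After scaling, $s_m^1$ and $s_n^2$ glue to a section $\bar s_n$ of $\cL_n|_X$ that is nonzero at $p$, $q$ and the node. It follows that
$$h^0(X,\cL_n)=c_m^+(w_1)+c_n^+(w_2)+1.$$

Let $(n,n')$ be an inversion of $w$, and let $m'=w_2(n')$. There is a map $\cL_{n'}\to\cL_n$, given by the effective divisor $(w(n)-w(n'))p+(n'-n)q$ plus either $(m'-m)Y_2$ or $(m-m')Y_1$. It sends $\bar s_{n'}$ to $(s^1_{m'},0)$ if $m'>m$, and to $(0,s^2_{n'})$ if $m'<m$, up to nonzero scalars. These images and $\bar s_n$ are linearly independent. Hence $c_n^+(w)\le c_m^+(w_1)+c_n^+(w_2)$. Summing over $n$ modulo $k$ and using the hypothesis on lengths, we find that equality holds for each $n$. So these sections form a basis of $H^0(X,\cL_n)$. By \eqref{eq:RR}, $h^1(X,\cL_n)=c_n^-(w)$.

We now cut out a subspace $\Sigma\ni o$ of $\cP$ over which every $\bar s_n$ extends. First impose the $g$ equations that make the multidegree zero bundle $\cO(k(p-q+Y_1))$ trivial. They hold at $o$, and they identify $\cL_{n+k}$ with $\cL_n$.

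Next treat the residue classes $n$ in increasing order of $w(n)-n$. If $(n,n')$ is an inversion, then $w(n')-n'<w(n)-n$. So when we reach $n$, the section $\bar s_{n'}$ has already been extended over the subspace cut out so far. The cohomology of $\cL_n$ is computed, compatibly with base change, by a matrix
$$\phi:\cO^{\,c_n^+(w)+1}\longrightarrow\cO^{\,c_n^-(w)}$$
vanishing at $o$. The extensions already made give $c_n^+(w)$ sections of $\ker\phi$ that are independent at $o$. Complete them to a basis of the source by a vector $s_n$ with value $\bar s_n$ at $o$, and impose the $c_n^-(w)$ equations $\phi(s_n)=0$. On the previous subspace, these equations hold exactly where $h^0(\cL_n)=c_n^+(w)+1$.

In all we have imposed $g+\ell(w)$ equations. So each component of $\Sigma$ has dimension at least $3g-1-\ell(w)$. Near $o$, the sections $s_n$ are nonzero at $p$, at $q$, and at the node if there is one. By Lemma \ref{lem:sections}, $\Sigma\cap\{t=0\}$ lies in $\cW^{w_1}_{g_1}\times\cW^{w_2}_{g_2}$, which has local dimension $3g-2-\ell(w)$. Therefore $\Sigma$ has pure dimension $3g-1-\ell(w)$ near $o$, and it contains points with $t\ne0$.

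These points have type $w$ by Lemma \ref{lem:sections}. Conversely, a point of $\cP$ with $t\ne0$ and type $w$ satisfies each set of equations in turn, by \eqref{eq:type}. This proves condition (1) of Definition \ref{def:good}. The point $o$ is isolated in its fiber over the Kuranishi space, so (2) holds at nearby points.

For (3), the trivialization gives a function $f$ with divisor $kq-kp$ on each smooth fiber. As we approach $o$, it tends to such a function $f_2$ on $C_2$, while $t^kf$ tends to such a function $f_1$ on $C_1$. So $f$ has $2g_2$ branch points near those of $f_2$, and $t^kf$ has $2g_1$ branch points near those of $f_1$. For small $t$ this gives $2g$ distinct branch points of $f$.
\end{proof}

\subsection{From regeneration to subadditivity}

\begin{proof}[Proof of Theorem \ref{thm:subadd}]
Apply Corollary \ref{cor:elliptic} and Theorem \ref{thm:regen} to a reduced word for $w\ne\mathrm{id}$. This gives a good point in genus $\ell(w)$, so $\tg(w)\le\ell(w)$. For the second claim we may assume $w_1,w_2\neq\mathrm{id}$. Any $g$ between $\tg(w_1)+\tg(w_2)$ and $\ell(w_1w_2)$ is a sum $g_1+g_2$ with $\tg(w_i)\le g_i\le\ell(w_i)$, so Theorem \ref{thm:regen} applies.
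\end{proof}

\section{Bricks of high genus}\label{sec:bricks}

\begin{defn}
Integers $x_1,\dots,x_s$ are \emph{$M$-independent modulo $k$} if the only solution of
$$a_0+a_1x_1+\dots+a_sx_s\equiv0\pmod k,\qquad a_1+\dots+a_s=0$$
in integers with all $|a_i|\le M$ is zero. In particular this requires $k>M$.
\end{defn}

\begin{thm}\label{thm:brick}
For each $\gamma\ge3$ there is an integer $M\ge2\gamma$ with the following property, for all $k$. Let $v\in\aS$ be a product of jumps whose positions are $M$-independent modulo $k$ and whose lengths satisfy
$$n_i\le\gamma-1,\qquad \sum n_i\le3\gamma-2.$$
Then $\tg(v)\le\gamma$.
\end{thm}

The blocks of such jumps are disjoint, since $M\ge2\gamma$. The proof occupies this section.

\subsection{The Betti map}

Let $S$ be the moduli space of genus $\gamma$ curves with a symplectic level $3$ structure. Let $\cJ\to S$ be the universal Jacobian and $\cJ^m$ its $m$th fibered power. Over a simply connected open subset of $S$, real coordinates with respect to a basis of periods define the \emph{Betti map}
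$$\beta:\cJ^m\longrightarrow(\RR/\ZZ)^{2\gamma m}.$$
It is real analytic, and it is a group isomorphism on each fiber. Its use for producing torsion points is developed in \cite{ACZ}. We need the following case of two theorems of Gao.

\begin{thm}[{\cite[Theorems 1.1 and 1.7]{Gao}}]\label{thm:gao}
Let $X$ be an irreducible variety and $\Psi:X\to\cJ^m$ a quasi-finite morphism such that $X\to S$ is dominant. Suppose that no nontrivial integer combination of the $m$ coordinates of $\Psi$ vanishes identically.
\begin{enumerate}
\item The generic real rank of $\beta\circ\Psi$ is $2\min\{\dim X,m\gamma\}$.
\item Let $d\ge1$. Suppose that the irreducible $d$-dimensional subvarieties of $X$ on which $\Psi$ is torsion have Zariski dense union. Then $\dim X\ge m\gamma+d$.
\end{enumerate}
\end{thm}

\begin{proof}[Derivation from \cite{Gao}]
Replace $X$ by the closure of its image. The geometric generic Jacobian has endomorphism ring $\ZZ$, so $X$ lies in no torsion translate of a proper abelian subscheme. In this situation Gao's Theorem 1.1 says that half the generic rank is the minimum of $g_{\mathcal B}+\dim X_{\mathcal B}$ over abelian subschemes $\mathcal B\subseteq\cJ^m$. Here $g_{\mathcal B}$ is the relative dimension of $\mathcal B$, and $X_{\mathcal B}$ is the image of $X$ under the modular map from $\cJ^m/\mathcal B$ to a universal abelian variety. For $\mathcal B=\cJ^m$ the sum is $m\gamma$. For any other $\mathcal B$, the quotient is isogenous to a positive power of $\cJ$, so its modular map is quasi-finite by Torelli's theorem. The sum is then at least $\dim X$, with equality for $\mathcal B=0$. This gives (1).

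Gao's Theorem 1.7, in its corrected form, says here that for $l\le\dim X$ the generic rank is less than $2l$ if and only if his degeneracy locus $X^{\deg}(l-\dim X)$ is Zariski dense. By \cite[Definition 1.6]{Gao}, the subvarieties in (2) lie in $X^{\deg}(1-d)$. Hence $\min\{\dim X,m\gamma\}\le\dim X-d$, which gives (2).
\end{proof}

\subsection{A parameter space independent of $k$}

Fix signs $\sigma_1,\dots,\sigma_s$ and lengths $1\le n_i\le\gamma-1$ with $\gamma\le\sum n_i\le3\gamma-2$. Put
$$d=3\gamma-1-\sum n_i\ge1.$$
Let $\cX$ parameterize the tuples $(C,p,q,D_1,\dots,D_s)$ such that $C\in S$ is not hyperelliptic, $p\ne q$, the $D_i$ are effective divisors of degree $\gamma-n_i$ satisfying \eqref{eq:general}, and
\begin{equation}\label{eq:span}
\sum_iH^0(K_C-D_i)=H^0(K_C).
\end{equation}
Each condition holds generically. For \eqref{eq:span}, take $\gamma$ general points and let $D_i$ omit $n_i$ of them, in such a way that every point is omitted at least once. Thus $\cX$ is smooth and irreducible, of dimension
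$$3\gamma-1+\sum(\gamma-n_i)=s\gamma+d.$$
With $A_i$ as in \eqref{eq:Ai}, define
$$\Phi=(\xi,\ A_2-A_1,\ \dots,\ A_s-A_1):\cX\longrightarrow\cJ^s.$$

\begin{lemma}\label{lem:Phi}
The map $\Phi$ satisfies the hypotheses of Theorem \ref{thm:gao}.
\end{lemma}

\begin{proof}
Since $C$ is not hyperelliptic, $\xi$ determines $p$ and $q$. Fix $(C,p,q)$, and consider a first-order deformation of the $D_i$ that fixes each $A_i-A_1$. All the $A_i$ then move by the same vector of $H^1(\cO_C)$. This vector annihilates each $H^0(K_C-D_i)$, so it is zero by \eqref{eq:span}. As $h^0(D_i)=1$, the deformation is trivial. So $\Phi$ is quasi-finite.

Suppose that $r_0\xi+\sum r_iA_i=0$ identically. Each $D_i$ is nonempty, and moving one of its points shows that $r_i=0$. Moving $p$ then shows that $r_0=0$.
\end{proof}

\subsection{Excluding unwanted sections}

Lemma \ref{lem:jumps} requires that up to $k$ classes $\cN_z$ avoid the theta divisor. We need to arrange this uniformly in $k$. The first step is a fact about a single curve.

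\begin{lemma}\label{lem:integral}
Let $\cN(z)$ be a holomorphic family of line bundles on a fixed curve $C$, with $z=(z_1,\dots,z_m)$ in a polydisc in $C^m$. Suppose that $h^0(\cN(z))$ and $h^1(\cN(z))$ are always positive. Suppose also that there are rational numbers $\kappa,\nu_j$ with
$$\cN(z)=\kappa K_C+\sum\nu_jz_j\quad\text{in }\Pic(C)\otimes\QQ.$$
Then all $\nu_j$ are integers, and $\cN(z)-\sum\nu_jz_j$ has positive $h^0$ and $h^1$.
\end{lemma}

\begin{proof}
Fix $j$, and shrink the polydisc so that each $h^0(\cN-az_j)$ is constant. Consider the set of integers $a$ with $h^0(\cN-az_j)>h^0(\cN-(a+1)z_j)$. It contains a nonnegative integer because $h^0(\cN)>0$. It omits a negative integer because $h^1(\cN)>0$. So it contains some $a$ but not $a-1$.

By Riemann--Roch, both $\cN-az_j$ and $K_C-\cN+az_j$ then have sections that are nonzero at $z_j$. Their product is a holomorphic form $\omega$ with $\omega(z_j)\ne0$. Since $h^0(\cN-az_j)$ is constant, the derivative of $\cN-az_j$ with respect to $z_j$ is a vector in $H^1(\cO_C)$ that annihilates $\omega$. The value of this vector on $\omega$ is $(\nu_j-a)\omega(z_j)$. Hence $\nu_j=a$. Replace $\cN$ by $\cN-az_j$ and continue with the next index.
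\end{proof}

Let $\cX^+$ parameterize a point of $\cX$ together with an effective class $\cN$ of degree $\gamma-1$. The map
$$\Phi^+=(\Phi,\ \cN+p-A_1):\cX^+\longrightarrow\cJ^{s+1}$$
is quasi-finite.

\begin{prop}\label{prop:forced}
There is a proper closed subset $Z\subset\cX$ with the following property. Let $F^+\subset\cX^+$ be an irreducible $d$-dimensional subvariety on which $\Phi^+$ is torsion, and which does not lie over $Z$. Then $\cN$ is a forced class at every point of $F^+$.
\end{prop}

\begin{proof}
Take the Zariski closure of the union of all irreducible $d$-dimensional subvarieties on which $\Phi^+$ is torsion. Let $Z$ be the closure of the images of those of its components that do not dominate $\cX$. Being forced is a closed condition. So it suffices to show that $\cN$ is forced at a general point of each dominating component $Y$.

The torsion subvarieties contained in $Y$ are dense in it, and
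$$\dim Y\le\dim\cX^+=(s+1)\gamma+d-1.$$
By Theorem \ref{thm:gao}(2), the coordinates of $\Phi^+$ satisfy a nontrivial relation on $Y$. By Lemma \ref{lem:Phi}, this relation involves the last coordinate. So on $Y$ we have
$$\cN+p=\rho_0\xi+\sum_{i=1}^s\rho_iA_i\quad\text{in }\Pic\otimes\,\QQ,\qquad\text{with }\sum_{i=1}^s\rho_i=1.$$
In particular $Y\to\cX$ is generically finite.

Near a general point of $Y$, fix $C$ and regard $\cN$ as a function of the points $z_j$ consisting of $p$, $q$ and the points of all the $D_i$. Then $\cN=\kappa K_C+\sum\nu_jz_j$, where
$$\kappa=\sum_{\sigma_i=+1}\rho_i,\qquad \nu_j=-\sigma_i\rho_i\ \text{ for }z_j\in D_i.$$
By Lemma \ref{lem:integral} the $\nu_j$ are integers. Each $D_i$ is nonempty, so $\rho_1,\dots,\rho_s$ and $\kappa$ are integers too. The bundle $\cN-\sum\nu_jz_j$ has degree $\kappa(2\gamma-2)$ and positive $h^0$ and $h^1$. So either $\kappa=0$ and this bundle is trivial, or $\kappa=1$ and it is $K_C$.

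An integer combination of general points of degree $\gamma-1$ is effective only if its coefficients are nonnegative. Indeed, suppose its negative part has degree $h\ge1$. A general point is not a ramification point of a given linear series. Hence the positive part is nonspecial and has $h$ sections, and the negative part imposes $h$ conditions on them.

If $\kappa=0$, we conclude that all $\nu_j\ge0$. The $\rho_i$ with $\sigma_i=+1$ are then nonpositive with sum $0$, so they vanish. The others are nonnegative integers with sum $1$. Therefore $\cN=D_i+ap+bq$ for some $i$ with $\sigma_i=-1$ and some $a,b\ge0$. If $\kappa=1$, the same argument applied to $K_C-\cN$ gives $\cN=K_C-D_i-ap-bq$ with $\sigma_i=+1$ and $a,b\ge0$. In both cases $\cN$ is forced.
\end{proof}

\subsection{Equidistribution}

\begin{proof}[Proof of Theorem \ref{thm:brick}]
If $\ell(v)\le\gamma$, use $\tg(v)\le\ell(v)$. Otherwise $v$ is a simple reflection times the permutation obtained by shortening one jump by $1$, keeping its position. By Theorem \ref{thm:regen} and induction on $\ell(v)$, it therefore suffices to find a good point of $\cW^v_\gamma$ whenever $\gamma\le\ell(v)\le3\gamma-2$. There are finitely many choices of lengths and signs, so we may fix them and use the notation above.

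\emph{An open set.} By Theorem \ref{thm:gao}(1), $\beta\circ\Phi$ is a submersion on some nonempty analytic open set $\Omega\subset\cX\setminus Z$.

Let $G$ be the harmonic function on $C\setminus\{p,q\}$ with singularities $\log|z|$ at $q$ and $-\log|z|$ at $p$, which is unique up to a constant. If $f$ has divisor $k'q-k'p$, then $G=\frac1{k'}\log|f|$. We may shrink $\Omega$ so that $G$ always has $2\gamma$ distinct critical values. Indeed, this condition is open. Also $\Omega$ contains a point where $\xi$ is torsion, and the corresponding cover can be perturbed to have $2\gamma$ branch points in $\CC^*$ with distinct absolute values. So condition (3) of Definition \ref{def:good} will hold throughout.

The image of $\Omega$ under $\beta\circ\Phi$ contains a product of open intervals $I_{a,i}\subset\RR/\ZZ$, for $1\le a\le2\gamma$ and $1\le i\le s$. Nothing so far depends on $k$ or on the positions $x_i$.

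\emph{A torsion point.} Put $y=(1,\,x_2-x_1,\dots,x_s-x_1)$. We claim that the points $ty/k$, for $t\in(\ZZ/k)^\times$, equidistribute in $(\RR/\ZZ)^s$ along any sequence of $M$-independent data with $M\to\infty$. For a nonzero $h\in\ZZ^s$, the average of $\exp(2\pi i\,t\,(h\cdot y)/k)$ is a normalized Ramanujan sum. Its absolute value is at most $1/\varphi(k')$, where $k'$ is the order of $h\cdot y$ in $\ZZ/k$. Independence forces $k'\to\infty$, so the claim follows from Weyl's criterion.

For $M$ large we can thus choose units $t_1,\dots,t_{2\gamma}$ with $t_ay_i/k\in I_{a,i}$ for all $a$ and $i$. This gives a point of $\Omega$ at which
\begin{equation}\label{eq:torsion}
\xi\text{ has order exactly }k,\qquad A_i-A_1=(x_i-x_1)\xi\quad\text{for all }i.
\end{equation}
Near this point, the algebraic locus \eqref{eq:torsion} is a fiber of $\beta\circ\Phi$. So it has an irreducible component $F$ of dimension $d$ that meets $\Omega$. On $F$ put $L=A_1-x_1\xi$. Then $L+x_i\xi=A_i$ for all $i$.

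\emph{The type.} Suppose that $\cN_z$ is effective on all of $F$. Since $\cN_z+p-A_1=(z-x_1)\xi$ is torsion, Proposition \ref{prop:forced} applies to the graph of $\cN_z$. Hence $\cN_z=\cN_{z'}$ for an interior $z'$. As $\xi$ has order $k$, we get $z\equiv z'\pmod k$, so $z$ is interior. There are finitely many residues $z$. So Lemma \ref{lem:jumps} shows that $L$ has type $v$ at a general point of $F\cap\Omega$.

Finally, consider a nearby point of $\cW^v_\gamma$. By \eqref{eq:type} and Serre duality, the equations $L+x_i\xi=A_i$ determine unique effective divisors $D_i$, and hence a point of $F$. So $\cW^v_\gamma$ is locally identified with $F$, which has dimension $d=3\gamma-1-\ell(v)$. On $F$, the triple $(C,p,q)$ determines the value of the quasi-finite map $\Phi$, so $L$ is isolated. The point is good.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

We will obtain Theorem \ref{thm:B} from the following reduction step.

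\begin{prop}\label{prop:step}
For each $\gamma\ge3$ there is a constant $K$ with the following property. Let $R\ge1$, and suppose that $k$ and $\mu(w)$ are sufficiently large in terms of $\gamma$ and $R$. Then there is a $w'\in\aS$ with
$$\mu(w')\le\mu(w)-(\gamma-1)R,\qquad\tg(w)\le\tg(w')+\gamma R+K.$$
\end{prop}

\begin{proof}[Proof that Proposition \ref{prop:step} implies Theorem \ref{thm:B}]
Choose $\gamma$, and then $R$, so that $\gamma R+K\le(1+\varepsilon)(\gamma-1)R$. Apply the proposition until $\mu$ is bounded, and finish with $\tg\le\ell\le3\mu$. This proves the upper bound in \eqref{eq:main}.

Under the hypotheses of Theorem \ref{thm:B} we have $\mu(w)\le(1-\varepsilon/3)g$. Using \eqref{eq:main} with $\varepsilon/6$ in place of $\varepsilon$ gives $\tg(w)\le g$ for large $k$ and $g$. So $\cW^w_g$ has a good point. The converse, and the lower bound in \eqref{eq:main}, follow from Lemma \ref{lem:necessary} and the fact that dimensions are nonnegative.
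\end{proof}

The rest of this section proves Proposition \ref{prop:step}. Let $M$ be as in Theorem \ref{thm:brick}, and set
$$n=\gamma-1,\qquad T=nR,\qquad B=(2M+1)^3(14M+1)+1,\qquad H=2(T+7B)+20.$$
Let $D$ be large in terms of these numbers. Assume that $k$ and $\mu=\mu(w)$ are large in terms of all of them and $D$.

Picture $w$ as a row with the \emph{entry} $w(i)$ in \emph{position} $i$. A \emph{descent} is a position $i$ with $w(i)>w(i+1)$. Exchanging the two entries at a descent, and at all its translates, destroys one inversion modulo $k$ and affects no other. If a sequence of such exchanges carries the entry in position $i$ to position $v(i)$, then the result is $w'=wv^{-1}$, and $\ell(w)=\ell(w')+\ell(v)$. All sets of positions below are $k$-periodic. We count positions, descents and inversions modulo $k$.

\subsection{Choosing the entries to move}

Draw a \emph{right arrow} from $i$ to $j$ if $0<j-i\le H$ and $w(j)>w(i)$. Draw a \emph{left arrow} from $i$ to $j$ if $0<i-j\le H$ and $w(j)<w(i)$. An arrow points to an entry that would block the motion of $w(i)$. A set is \emph{right-closed} if no right arrow leaves it, and \emph{left-closed} if no left arrow leaves it.

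\begin{lemma}\label{lem:choose}
There are disjoint sets $P$ and $Q$, respectively right-closed and left-closed, with $|P|+|Q|\le3$, such that
$$c_i^+\le\mu-T\ \text{ for }i\notin P,\qquad c_i^-\le\mu-T\ \text{ for }i\notin Q,$$
and at least one of the following holds:
$$\text{\rm(i) }|P|+|Q|=3;\qquad\text{\rm(ii) }w\text{ has at least }D\text{ descents};\qquad\text{\rm(iii) }\ell(w)\le3(\mu-T).$$
\end{lemma}

\begin{proof}
\emph{Step 1: the entries that must move.} If $(i,j)$ is an inversion, every position between them forms an inversion with $i$ or with $j$. So $j-i\le2\mu$, and at most $2\mu/k+1$ inversions have both residues prescribed. It follows that at most three of the $2k$ numbers $c_i^\pm$ are at least $0.9\mu$. Indeed, four of them would give
$$\ell(w)\ge3.6\mu-4(2\mu/k+1)>3\mu.$$
Hence for some $\theta\in\{\mu-T-jH:0\le j\le3\}$, no $c_i^\pm$ lies in $(\theta-H,\theta]$. Put
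$$P_0=\{i:c_i^+>\theta\},\qquad Q_0=\{i:c_i^->\theta\}.$$
Then $|P_0|+|Q_0|\le3$. A right arrow from $i$ to $j$ gives $c_j^+>c_i^+-H$, so $P_0$ is right-closed. In the same way $Q_0$ is left-closed.

\emph{Step 2: enlarging these sets.} Let $P^*$ be the set of positions from which there is no infinite path of right arrows. Define $Q^*$ likewise with left arrows. An infinite path visits at least $k/H$ residue classes, so $P_0\subseteq P^*$ and $Q_0\subseteq Q^*$. The set $P^*$ is right-closed, and its arrows form no cycle modulo $k$. So a right-closed proper subset of $P^*$ can be enlarged by one residue class to another right-closed subset. The same holds for $Q^*$.

Starting from $(P_0,Q_0)$, enlarge $P$ in this way until $P=P^*$, and then enlarge $Q$ until $Q=Q^*$. Stop as soon as $|P|+|Q|=3$.

Suppose that $x\in P\cap Q$. If $x\in Q_0$, note that all but at most two of the next $H$ entries are smaller than $w(x)$, since $P$ is right-closed. Their positions $j$ have $c_j^-\ge c_x^-$, so they lie in $Q_0$. This contradicts $|Q_0|\le3$.

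If $x\notin Q_0$, then $Q$ was enlarged, so $P=P^*$ and $|P^*|\le2$. Since $Q$ is left-closed, the three nearest entries to the left of $x$ that exceed $w(x)$ lie within distance $5$ of $x$. A right arrow from one of them ends either at another of them or at the end of a right arrow from $x$. So all three lie in $P^*$, which is again a contradiction. Thus $P$ and $Q$ are disjoint.

\emph{Step 3: the three alternatives.} Suppose that (i), (ii) and (iii) all fail. Then $P=P^*$, $Q=Q^*$ and $|P|+|Q|\le2$. So at least $\mu-3T$ inversions $(i,j)$ have $i\notin P^*$ and $j\notin Q^*$. Consider one of them.

There is an infinite path from $i$, so no $H$ consecutive entries to the right of $i$ are all smaller than $w(i)$. The interval $(i,i+k)$ consists of at most $D$ increasing runs. Hence fewer than $DH$ of its entries are smaller than $w(i)$. Likewise, fewer than $DH$ entries in $(j-k,j)$ are larger than $w(j)$.

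Suppose that $j-i>k$. Each position $l\not\equiv j$ in $(i,i+k)$ with $w(l)>w(i)$ then has a translate in $(j-k,j)$ whose entry exceeds $w(j)$. This gives $k-2\le2DH$, which is false. So $j-i\le k$, and therefore $j-i\le2DH$.

The interval $[i,j)$ contains a descent, and each descent lies in at most $(2DH)^2$ such intervals. Thus $\mu-3T\le4D^3H^2$, which is false for large $\mu$.
\end{proof}

\subsection{Moving them in rounds}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Call the entries that start in $P\cup Q$ \emph{movers}. Let $x_1,\dots,x_m$ be their starting positions, where $m\le3$. Put $\sigma_i=+1$ for $x_i\in P$ and $\sigma_i=-1$ for $x_i\in Q$. A \emph{step} exchanges a mover with its neighbor in the direction $\sigma_i$. The $i$th mover will first take $d_i$ steps as a head start. Then there will be $R$ rounds, in each of which every mover takes $n$ steps.

\emph{Head starts.} Choose the representatives $x_i$ in an interval of length at most $2k/3$. Let $r_i\in\{0,1,2\}$ be the number of these representatives that have sign $\sigma_i$ and lie behind $x_i$ with respect to that direction. Write $\|\cdot\|$ for the distance to $k\ZZ$. Call $a\in\ZZ^m$ \emph{small} if $a\ne0$, $\sum a_i=0$ and all $|a_i|\le M$. Choose integers $d_i\in[3r_iB,(3r_i+1)B)$ such that
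\begin{equation}\label{eq:head}
\Big\|\sum a_i(x_i+\sigma_id_i)\Big\|>7M\quad\text{for every small }a.
\end{equation}
This is possible, because each of the at most $(2M+1)^3$ small vectors excludes at most $(14M+1)B^{m-1}$ of the $B^m$ choices. In each direction, the movers take their head starts from front to back.

\emph{Every step destroys an inversion.} A mover takes at most $T+7B$ steps, and the steps of other movers displace it at most twice. Any other entry is displaced by steps at most three times. The head starts of two movers with the same sign differ by more than $2B$, so a mover never reaches another one of its own sign.

Suppose that a mover from $P$ is about to step. Its right neighbor is not from $P$, and the mover itself is not from $Q$. So the two have not yet been exchanged. The neighbor therefore started on the right of the mover, at distance at most $H$. Since $P$ is right-closed, the neighbor is the smaller entry. The argument for $Q$ is symmetric.

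\emph{Most rounds are bricks.} At the start of round $t$, where $0\le t<R$, the $i$th mover is within $2$ of $x_i+\sigma_i(d_i+tn)$. Call the round \emph{bad} if the positions of the movers are not $M$-independent. In a bad round, some small $a$ satisfies
$$\Big\|\sum a_i(x_i+\sigma_id_i)+tn\sum a_i\sigma_i\Big\|\le7M.$$
By \eqref{eq:head} we have $\sum a_i\sigma_i\ne0$. As $k$ is large, each $a$ then accounts for at most $14M+1$ values of $t$. So fewer than $B$ rounds are bad. Every other round consists of $m$ jumps of length $n$ at $M$-independent positions.

In case (ii) of Lemma \ref{lem:choose} we add $(3-m)n$ further exchanges to each round. Take them from a fixed supply of pairwise disjoint descents of $w$ at distance more than $2H$ from $P\cup Q$. The movers never disturb these descents, and the supply is as large as we like if $D$ is large. Each such exchange is a jump of length $1$. An $M$-independent list of fewer than $3\gamma$ positions stays $M$-independent when a new position is added, unless the new position lies in one of boundedly many residue classes. The bound depends only on $\gamma$. So in each round that is not bad, we can choose the extra descents to preserve $M$-independence.

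\emph{The cost.} A round that is not bad has length at most $3n\le3\gamma-2$. By Theorem \ref{thm:brick}, its threshold genus is at most $\gamma$. A bad round has threshold genus at most $3n$, and the head starts contribute at most $21B$. Let $w'$ be the final permutation. Theorem \ref{thm:subadd} gives
$$\tg(w)\le\tg(w')+\gamma R+K,\qquad K=(3\gamma+21)B.$$

For each mover, the number $c^+$ or $c^-$ corresponding to its direction has dropped by at least $T$. All the other numbers $c_i^\pm$ were already at most $\mu-T$, and none has increased. So $c(w')\le\mu-T$. In cases (i) and (ii) the length has dropped by at least $3T$. In case (iii) it was already at most $3(\mu-T)$. Hence $\mu(w')\le\mu-T$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

We first encode a splitting type by a permutation, as in \cite{LLV,Pfl26}. For $0\le n<k$ put $a_n=e_{k-n}$, so that $a_0\ge\dots\ge a_{k-1}$. Let $\pi$ be the permutation of $\{0,\dots,k-1\}$ that reverses each maximal interval on which $a_n$ is constant. Put $\delta=k-1+\sum e_i$, and define $w\in\aS$ by
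$$w(n)=\delta-ka_n-\pi(n)\qquad(0\le n<k).$$

Let $0\le n<n'<k$. If $a_n=a_{n'}$, then $0<w(n')-w(n)<k$. Otherwise $w(n')-w(n)$ lies strictly between $(a_n-a_{n'}-1)k$ and $(a_n-a_{n'})k$. So the inversions of $w$, modulo $k$, are the pairs $(n',n+jk)$ with $1\le j\le a_n-a_{n'}-1$. It follows that
\begin{equation}\label{eq:dictionary}
\ell(w)=u(\ve),\qquad c(w)=c(\ve).
\end{equation}

\begin{lemma}\label{lem:open}
Let $f$ have divisor $kq-kp$. If $L$ has type $w$, then $L(\delta p)$ has splitting type $\ve$. Among all $(C,p,q,L)$ for which $L(\delta p)$ has splitting type $\ve$, those of type $w$ form an open set.
\end{lemma}

\begin{proof}
Put $E=f_*L(\delta p)$. Its fibers at $0$ and $\infty$ carry complete flags, given by the order of vanishing at $q$ and at $p$.

Suppose that $L$ has type $w$. For $0\le n<k$, the section $s_n$ of Lemma \ref{lem:sections} is a section of $E(-a_n)$ with order $n$ at $q$ and order $\pi(n)$ at $p$. The resulting map $\bigoplus\cO(a_n)\to E$ is an isomorphism at $0$. The two bundles have the same degree, so it is an isomorphism. The orders of the $s_n$ now show that:
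\begin{itemize}
\item[$(*)$] both flags are transverse to the Harder--Narasimhan filtration of $E$, and they induce opposite flags on each graded piece $\cO(a)\otimes V$.
\end{itemize}

Conversely, suppose that $E$ has splitting type $\ve$ and that $(*)$ holds. Let $E''/E'=\cO(a)\otimes V$ be a graded piece, and choose a basis of $V$ adapted to the two opposite flags. Since $H^1(E'(-a-2))=0$, each basis vector lifts to a section of $E''(-a)$ with any prescribed lifts of its values at $0$ and $\infty$. By transversality we can choose these lifts to have orders $n$ and $\pi(n)$, where $n$ runs over the indices with $a_n=a$. So $L$ has type $w$, by Lemma \ref{lem:sections}.

Condition $(*)$ is open in any family of constant splitting type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The space $\cH_{k,g}$ is smooth of dimension $2g+2k-5$. So a dimensionally proper component has dimension $3g+2k-5-u(\ve)$, and this must be nonnegative. Suppose that $L$ has splitting type $\ve$. Then $L\otimes f^*\cO(-e_k)$ is effective, with $h^1=\sum_j\max\{0,e_k-e_j-1\}$. Also $L\otimes f^*\cO(-e_1-2)$ is special, with $h^0=\sum_j\max\{0,e_j-e_1-1\}$. Hence $c(\ve)\le g$. This proves the converse statement.

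For existence, the case $u(\ve)\le g$ is the theorem on general covers \cite{Lar}. So assume $u(\ve)>g$. By \eqref{eq:dictionary} and the proof of Theorem \ref{thm:B}, $\cW^w_g$ has a good point $(C,p,q,L)$. By Lemma \ref{lem:open}, $o=(f,L(\delta p))$ is a point of $\cW^{\ve}_g$, and it is isolated in its fiber over $\cH_{k,g}$. Let $W$ be a component through $o$. It is generically finite over its image. In a family of vector bundles on $\PP^1$, every component of the locus with splitting type $\ve$ has codimension at most $u(\ve)$; see \cite{Lar}. Therefore
$$\dim W\ge3g+2k-5-u(\ve).$$

In a suitable local coordinate $z$ near $q$, a deformation of $f$ takes the form
$$z^k+\lambda_{k-2}z^{k-2}+\dots+\lambda_1z+\lambda_0.$$
The same holds for $1/f$ near $p$. The two sets of coefficients $\lambda_1,\dots,\lambda_{k-2}$ define a holomorphic map $\lambda$ from a neighborhood of $o$ in $W$ to $\CC^{2k-4}$. Its zero fiber consists of the covers that remain totally ramified near $p$ and $q$. By Lemma \ref{lem:open}, this fiber has dimension at most $3g-1-u(\ve)$. Hence $\dim W=3g+2k-5-u(\ve)$, and $W$ is dimensionally proper.

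The zero fiber thus has codimension $2k-4$, so the image of $\lambda$ contains a neighborhood of $0$. For general $\lambda$, the cover has $k-1$ distinct branch points near each of $0$ and $\infty$. It has $2g$ more by Definition \ref{def:good}(3). So the general cover in $W$ is simply branched.
\end{proof}

\end{document}
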